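\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\DeclareMathOperator*{\E}{\mathrm{E}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\alg}{\mathsc{Alg}}
\newcommand{\off}{\mathsc{Offset}}
\newcommand{\tuned}{\mathsc{Tuned}}
\newcommand{\simple}{\mathsc{Greedy}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\ben}{\mathsf{OPT}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharper Guarantees for Regret Minimization\\ with Noisy Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An adversary chooses $n$ values, each value is observed with independent additive noise from a known distribution, and an algorithm tries to pick the highest one. Mahdian, Mao and Wang showed that subtracting a simple offset from each observation approximates the optimal worst-case regret within a factor of $57000$, and within $24$ in the binary case. Their worst example had ratio $2$.

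We show that the ratio of their algorithm is exactly $2$ in the binary case and lies between $4$ and $8$ in general. When finitely many bounded noise distributions are each repeated many times, the worst limiting ratio is exactly $4$. A different, efficiently computable choice of offsets is a $5.12$-approximation for every $n$. We also extend their theorem from picking one item to picking a basis of an arbitrary matroid, with ratio $37$. For paths in a graph, no choice of offsets gives a constant ratio.
\end{abstract}

\section{Introduction}
A decision maker often knows how accurate its measurements are, but has no prior on the quantities being measured. Mahdian, Mao and Wang~\cite{MMW} proposed a basic model of this situation. There are $n$ items with adversarial values $v_i$. The algorithm sees $v_i+a_i$, where the noises $a_i$ are independent and have known distributions $A_i$, and picks one item. Its \emph{regret} is the expected gap between the best value and the value picked, for the worst choice of values.

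Picking the highest observation can be arbitrarily far from optimal. The main theorem of~\cite{MMW} is that a small change repairs this. Their algorithm $\off_\theta$ first subtracts from each observation a number $\theta(A_i)$ that depends only on that item's noise. On every instance, its regret is at most $57000$ times the optimal regret. The authors knew no example with ratio above $2$. They asked for a better bound, and for extensions to richer selection problems.

We determine the ratio of $\off_\theta$ up to a factor of two: it is at most $8$ and at least $4$. In particular, it is not $2$. We find the exact ratio in two regimes, namely $2$ in the binary case and $4$ in the limit of many copies of each bounded noise distribution. The exact ratio over all instances remains open. By letting the offsets share one global parameter, we obtain a $5.12$-approximation. Finally, we show that $\off_\theta$ remains a constant-approximation when the task is to pick a basis of a matroid, such as $k$ of the items or a spanning tree.

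\paragraph{Organization.} \cref{sec:related} discusses earlier work, \cref{sec:model} fixes notation, and \cref{sec:results} states the results. \cref{sec:binary} settles the binary case and introduces the main tool. \cref{sec:general} treats any number of items, and \cref{sec:matroid} treats matroids. The examples are in \cref{sec:lower}, and open questions are in \cref{sec:conclusions}.

\section{Related Work}
\label{sec:related}
The model and the algorithm $\off_\theta$ are from~\cite{MMW}, and we know of no improvement to the constants proved there. We keep two ideas from that analysis. One is to compare a scenario in which all items are at most as good as a reference item with scenarios in which a single item is better. The other, used here for matroids, is to split the gap between two items at its midpoint.

Azizzadenesheli, Dang, Mehta, Psomas and Zhang~\cite{ADMPZ} study a related problem with Gaussian noise and i.i.d.\ values from an unknown distribution. They approximate the reward rather than the regret. Minimax regret for a binary choice is also studied in the treatment choice literature, where threshold rules are exactly optimal under Gaussian noise (see, e.g.,~\cite{Tetenov}).

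A resemblance to monopoly pricing was noted in~\cite{MMW}, and we use several tools from that area. Hart and Nisan~\cite{HN} showed that bundling two independent goods earns at most $1.278\ldots$ times the revenue of selling them separately. \cref{lem:select}(i) extends their inequality, with the constant rounded up, to a choice among many items. Its proof bounds a maximum by a threshold plus the sum of the excesses, as is standard for prophet inequalities~\cite{SC}. For matroids we use Brualdi's exchange theorem~\cite{Brualdi} and the correlation gap of the rank function~\cite{CCPV}, which Yan~\cite{Yan} applied to posted prices.

\section{Model}
\label{sec:model}
The items are $N=\{1,\dots,n\}$ with $n\ge2$. Item $i$ has a value $v_i\in\mathbb R$ and an observed value $s_i=v_i+a_i$, where the $a_i\sim A_i$ are independent. An algorithm $\alg$, possibly randomized, knows the $A_i$, sees the $s_i$, and picks an item. We write
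\[
\reg(\alg):=\sup_{v\in\mathbb R^n}\Big(\max_i v_i-\E[v_{\alg}]\Big),\qquad \ben:=\inf_{\alg}\reg(\alg).
\]
A bound on $\reg(\alg)$ also holds on average over any random $v$ that is independent of the noises. All functions below are measurable.

For a real random variable $X$, its \emph{monopoly revenue} is
\[
\rev(X):=\sup_{x>0}\,x\cdot\Pr[X\ge x].
\]
Inside $\rev$ and $\Pr$ we identify a distribution with a draw from it. As in~\cite{MMW}, we assume that $\rev(A_i)$ and $\rev(-A_i)$ are finite. We do not need the noises to be unbiased. Shifting a noise distribution shifts its offsets equally and changes no regret, so our examples can be made unbiased.

The function $t\mapsto\rev(X+t)=\sup_y (y+t)^+\Pr[X\ge y]$ is nondecreasing, $1$-Lipschitz, and tends to infinity. Hence every noise distribution $A$ has a point $\theta(A)$ with
\[
\rev(A-\theta(A))=\rev(\theta(A)-A)=:r(A).
\]
This point minimizes $\max\{\rev(A-t),\rev(t-A)\}$ over $t$, and it is the offset of~\cite{MMW}. If there are several such points, any of them may be used. We write $\theta_i=\theta(A_i)$ and $r_i=r(A_i)$.

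An \emph{offset algorithm} fixes numbers $t_1,\dots,t_n$ and picks an item maximizing $s_i-t_i$. The algorithm $\off_\theta$ uses $t_i=\theta_i$, and $\simple$ uses $t_i=0$.

Throughout, $\xi$ is an \emph{equal-revenue} variable, independent of everything else: $\Pr[\xi\ge x]=1/x$ for $x\ge1$. Note that $\rev(k\xi)=k$ for $k>0$.

\paragraph{Binary case.} Following~\cite{MMW}, this is the case in which $n=2$ and the second item has value $0$ and no noise. They reduce two noisy items to it by passing to $s_1-s_2$, so that the threshold becomes $\theta(A_1-A_2)$.

\paragraph{Picking a set.} More generally, the algorithm may have to pick a set from a given family, and the value of a set $S$ is $v(S)=\sum_{i\in S}v_i$. Regret is measured against the best set in the family. An offset algorithm picks the set maximizing $\sum_{i\in S}(s_i-t_i)$, with ties broken by a fixed order on the family.

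\section{Our Results}
\label{sec:results}
We begin with the binary case, where the previous bound was $24$.

\begin{theorem}
\label{thm:binary}
In the binary case, $\reg(\off_\theta)\le2\cdot\ben$.
\end{theorem}

No deterministic algorithm has a better ratio~\cite[Theorem 4.2]{MMW}. Our main result replaces the constant $57000$.

\begin{theorem}
\label{thm:main}
For every $n$ and all noise distributions, $\reg(\off_\theta)\le8\cdot\ben$.
\end{theorem}

In particular, $\simple$ is an $8$-approximation when all noises are symmetric about $0$. The next theorem shows that the constant in \cref{thm:main} cannot be lowered below $4$.

\begin{theorem}
\label{thm:four}
Fix a finite list of noise distributions with bounded supports, and consider the instance with $m$ items for each distribution on the list.
\begin{enumerate}
\item[(i)] For every list, $\reg(\off_\theta)\le(4+o(1))\cdot\ben$ as $m\to\infty$.
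\item[(ii)] For every $\ep>0$ there is a list of two distributions such that $\reg(\off_\theta)>(4-\ep)\cdot\ben$ for all large $m$.
\end{enumerate}
\end{theorem}

We can prove a better guarantee when the offsets are coordinated through one scalar.

\begin{theorem}
\label{thm:tuned}
For every $n$ and all noise distributions, the offset algorithm $\tuned$ of \cref{subsec:tuned} satisfies $\reg(\tuned)\le5.12\cdot\ben$.
\end{theorem}

The last two results concern picking a set.

\begin{theorem}
\label{thm:matroid}
For picking a basis of any matroid, with any noise distributions, $\reg(\off_\theta)\le37\cdot\ben$.
\end{theorem}

It is remarked in~\cite{MMW} that $\off_\theta$ fails for shortest paths. In fact every choice of offsets fails, even one that depends on the whole instance.

\begin{theorem}
\label{thm:paths}
There are instances of picking a source--sink path in an acyclic series-parallel graph with $n$ edges on which every offset algorithm has regret $\Omega(\log n)\cdot\ben$.
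\end{theorem}

\paragraph{Technical Highlight.} The hard instances of~\cite{MMW} draw values from uniform distributions, so that two scenarios share a small part of their observations. We build the values from an independent copy $a'$ of the noise $a$. The observation $a+a'-m$ then has two explanations: value $a'-m$ with noise $a$, and value $a-m$ with noise $a'$. If $a'<m<a$, the item is bad under the first and good under the second. An algorithm with small regret must therefore sometimes pick the bad item. We measure this by one number for each distribution, its \emph{cost}, and show that costs add up across items. We then bound the regret of offset algorithms by the same costs.

\section{The Binary Setting}
\label{sec:binary}

\subsection{The Cost of a Distribution}
Fix $\rho>0$, which will be an upper bound on the regret of some algorithm. The \emph{cost} of a noise distribution $A$ at level $\rho$ is
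\[
c(A):=\sup\big\{k\cdot\Pr[A\ge x]\ :\ x\in\mathbb R,\ k>0,\ \rev(x-A-k\xi)>\rho\big\}.
\]
The set is nonempty, since the condition holds for large $x$. The first lemma explains the name. In it, $f(s)$ should be read as the probability of picking an item whose observed value is $s$.

\begin{lemma}
\label{lem:exchange}
Let $\gamma<c(A)$ and $a\sim A$. There is a distribution $\mu$ on $(-\infty,0]$ with the following property. If $f:\mathbb R\to[0,1]$ satisfies
\begin{equation}
\label{eq:accept}
v\cdot\E[1-f(v+a)]\le\rho\qquad\text{for all }v>0,
\end{equation}
then $\E[(-V)\cdot f(V+a)]\ge\gamma$, where $V\sim\mu$ is independent of $a$.
\end{lemma}
\begin{proof}
Choose $x$ and $k$ as in the definition of $c(A)$, with $k\Pr[A\ge x]\ge\gamma$. There is $\ell>0$ such that $m:=x-\ell$ satisfies $\Pr[A+k\xi\le m]>\rho/\ell$. Let $a'$ be an independent copy of $a$, and put
\[
S:=\{a'\le m-k\},\qquad p:=\Pr[S],\qquad I:=\E\Big[\frac{\one_S}{m-a'}\Big].
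\]
Integrating out $\xi$ gives
\[
\frac{\rho}{\ell}<\Pr[a'+k\xi\le m]=\E\Big[\one_S\Big(1-\frac{k}{m-a'}\Big)\Big]=p-kI.
\]
In particular $p>0$, and so $I>0$. Let $\mu$ be the law of $a'-m$ after reweighting by the density $\one_S/(I\cdot(m-a'))$.

For any fixed $a\ge x$, apply \eqref{eq:accept} to the value $a-m\ge\ell$, with $a'$ as the noise. This yields
\[
\E_{a'}[\one_S\cdot f(a+a'-m)]\ge p-\rho/\ell>kI.
\]
Therefore
\[
\E[(-V)\cdot f(V+a)]=\frac1I\cdot\E[\one_S\cdot f(a+a'-m)]\ge k\Pr[a\ge x]\ge\gamma.\qedhere
\]
\end{proof}

The cost controls a trade-off between the two tails of $A$.

\begin{lemma}
\label{lem:tradeoff}
If $L:=\rev(t-A)>\rho$, then $\rev(A-t)\le\frac{L}{L-\rho}\cdot c(A)$. Consequently, $r(A)\le\rho+c(A)$.
\end{lemma}
\begin{proof}
Let $h>0$ and $0<k<h(1-\rho/L)$. The event $k\xi\le h$ has probability $1-k/h>\rho/L$, and on it $t+h-A-k\xi\ge t-A$. Hence $\rev(t+h-A-k\xi)>\rho$, and so $k\Pr[A\ge t+h]\le c(A)$. Taking the supremum over $k$ and then over $h$ proves the first claim.

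The second claim is trivial if $r(A)\le\rho$. Otherwise, apply the first with $t=\theta(A)$, where both revenues equal $r(A)$.
\end{proof}

\subsection{Proof of \cref{thm:binary}}
The regret of $\off_\theta$ is at most $\rev(\theta_1-A_1)$ when $v_1>0$, and at most $\rev(A_1-\theta_1)$ when $v_1<0$. Both equal $r_1$.

Take any $\rho>\ben$ and an algorithm with regret at most $\rho$. Let $f(s)$ be the probability that it picks item $1$ on observing $s$. Then $f$ satisfies \eqref{eq:accept}, and $\E[(-V)f(V+a_1)]$ is the regret on a random value $V\le0$. So $c(A_1)\le\rho$ by \cref{lem:exchange}, and $r_1\le2\rho$ by \cref{lem:tradeoff}. \qed

\section{The General Case}
\label{sec:general}
In this section we fix any $\rho>\ben$ and write $c_i=c(A_i)$ for the costs at level $\rho$.

\subsection{Costs Add Up}
The following lemma is the only lower bound on $\ben$ that this section needs.

\begin{lemma}
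\label{lem:budget}
For every $i$ we have $\sum_{j\ne i}c_j\le\rho$. Consequently, $\sum_{j\in N}c_j\le\frac{n}{n-1}\cdot\rho$.
\end{lemma}
\begin{proof}
Fix an algorithm with regret at most $\rho$. For $j\ne i$, take $\gamma_j<c_j$ and let $\mu_j$ be given by \cref{lem:exchange}. Set $v_i=0$ and draw the other values $v_j\sim\mu_j$ independently. Let $f_j(s)$ be the probability that the algorithm picks $j$ when $s_j=s$, averaged over the values and noises of all other items.

Suppose we replace $v_j$ by a constant $v>0$. All other values are at most $0$, so the algorithm loses at least $v$ whenever it does not pick $j$. Hence $f_j$ satisfies \eqref{eq:accept}.

Without the replacement the best value is $0$, and so
\[
\rho\ge\sum_{j\ne i}\E[(-v_j)f_j(v_j+a_j)]\ge\sum_{j\ne i}\gamma_j.
\]
Let $\gamma_j\to c_j$. The second claim follows by summing the first over $i$.
\end{proof}

\subsection{The Regret of an Offset Algorithm}
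Fix offsets $t_j$ and values $v_j$, and name the items so that $v_1$ is largest. Put $d_j=v_1-v_j\ge0$ and $Z_j=a_j-t_j$. Let $J\in\{2,\dots,n\}$ maximize $Z_j-d_j$, with ties broken toward larger $d_j$ and then by index. For a random variable $W$ independent of $(Z_2,\dots,Z_n)$, and for $t\ge0$, define
\[
G(W):=\E\big[d_J\cdot\one(W+Z_J\ge d_J)\big],\qquad C_t:=\sum_{j=2}^n\rev(Z_j-t).
\]
The algorithm can pick $j\ne1$ only if $Z_j-d_j=Z_J-d_J\ge Z_1$, and then $d_j\le d_J$. So its regret on these values is at most $G(-Z_1)$. The next lemma holds for arbitrary $Z_j$ and $d_j\ge0$.

\begin{lemma}
\label{lem:select}
For every $t>0$ and $h\ge0$:
\begin{enumerate}
\item[(i)] $G(W)\le1.28\cdot(\rev(W)+C_0)$.
\item[(ii)] $G(W)\le t+C_t+\rev(W)\cdot\big(1+\frac{C_t}{2t}\big)$.
\item[(iii)] If $W\le-h$ almost surely, then $G(W)\le(t-h)^++C_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any $L>\rev(W)$, and let $X_j:=d_j\Pr[W\ge d_j-Z_j\mid Z_j]\le d_j$. For every $T\ge0$,
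\[
G(W)=\E[X_J]\le T+\sum_{j\ge2}\E[(X_j-T)^+].
\]
If $X_j>y>0$, then $d_j-Z_j\le d_jL/y$ by the definition of $\rev(W)$. Therefore, for $t\ge0$,
\begin{equation}
\label{eq:excess}
G(W)\le T+\sum_{j:\,d_j>T}\rev(Z_j-t)\int_T^{d_j}\frac{\dd y}{d_j(1-L/y)-t},
\end{equation}
provided that the denominators are positive. They are positive in both uses below. Write $d=d_j$.

For (i), let $w=0.28$ and use \eqref{eq:excess} with $t=0$ and $T=(1+w)L$. Applying $\ln u\le u-1$ to $u=w(d-L)/L$, we see that $d$ times the integral is
\[
d-T+L\ln\frac{d-L}{wL}\le(1+w)d-2L(1+w+\ln w)\le(1+w)d,
\]
because $\ln0.28>-1.28$. So $G(W)\le1.28(L+C_0)$.

For (ii), use $T=t+L$. The denominator is positive and concave in $y$, so the integrand is convex. It equals $\frac{T}{t(d-T)}$ at $y=T$ and $\frac1{d-T}$ at $y=d$. By the trapezoid bound, the integral is at most $\frac12(T/t+1)=1+\frac{L}{2t}$. So $G(W)\le t+L+C_t(1+\frac{L}{2t})$. Letting $L\to\rev(W)$ proves (i) and (ii).

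For (iii), let $u=(t-h)^+$. If $W+Z_j\ge d_j$, then $Z_j-t\ge d_j-u$. Hence
\[
G(W)\le u+\sum_{j\ge2}(d_j-u)^+\Pr[Z_j-t\ge d_j-u]\le u+C_t.\qedhere
\]
\end{proof}

Taking $n=2$ in (i) and maximizing over $d_2$ recovers the inequality of Hart and Nisan~\cite{HN}:
\begin{equation}
\label{eq:bundle}
\rev(X+Y)\le1.28\cdot(\rev(X)+\rev(Y))\qquad\text{for independent }X\text{ and }Y.
\end{equation}

For $\off_\theta$ we can sharpen (ii). The two tails of the best item are balanced, and the gain from its upper tail cancels most of the loss from its lower tail.

\begin{lemma}
\label{lem:balanced}
If $t_1=\theta_1$, then for every $t>0$,
\[
G(-Z_1)\le t+C_t+\rev(Z_1-t)+\frac{r_1C_t}{2t}.
\]
\end{lemma}
\begin{proof}
If $r_1=0$, this follows from \cref{lem:select}(ii). Otherwise, take any $h>0$ with $q:=\Pr[Z_1\ge h]>0$. We have $q<1$ because $\rev(-Z_1)=r_1>0$.

Conditioned on $Z_1<h$, the revenue of $-Z_1$ is at most $r_1/(1-q)$, and we apply \cref{lem:select}(ii). Conditioned on $Z_1\ge h$, we apply \cref{lem:select}(iii). Averaging the two bounds gives
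\[
G(-Z_1)\le t+C_t+\frac{r_1C_t}{2t}+r_1-q\min\{h,t\}.
\]
Finally, $q\min\{h,t\}=qh-q(h-t)^+\ge qh-\rev(Z_1-t)$, and the supremum of $qh$ over $h$ is $r_1$.
\end{proof}

\subsection{Completing the Proof of \cref{thm:main}}
It remains to bound the upper tails by the costs.

\begin{lemma}
\label{lem:tail}
For every noise distribution $A$, we have $\rev(A-\theta(A)-5\rho)\le2.2\cdot c(A)$.
\end{lemma}
\begin{proof}
Shift and scale so that $\theta(A)=0$ and $\rho=1$, and write $r=r(A)$ and $c=c(A)$. If the claim fails, there is $k>0$ such that $x:=5+2.2k$ and $q:=\Pr[A\ge x]$ satisfy $kq>c$. By the definition of $c$, this forces $\rev(x-A-k\xi)\le1$.

Let $m=2(r+k)$. By \eqref{eq:bundle}, $\Pr[A+k\xi\ge m]\le0.64$. Hence $0.36(x-m)\le1$, and
\[
x\le2.8+2r+2k.
\]
By \cref{lem:tradeoff}, $r\le1+c\le1+kq\le1+kr/x$. This rearranges to
\[
r\le\frac{x}{x-k}=1+\frac{k}{5+1.2k}.
\]
Combining the two displays gives $0.2(1+k)\le\frac{2k}{5+1.2k}$, that is, $1.2k^2-3.8k+5\le0$. This quadratic has no real root, a contradiction.
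\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Fix the values, and let item $1$ be the best. If $n\le5$, then \cref{lem:select}(i), \cref{lem:tradeoff} and \cref{lem:budget} give
\[
G(-Z_1)\le1.28\sum_{j\in N}r_j\le1.28\Big(n+\frac{n}{n-1}\Big)\rho\le8\rho.
\]

If $n\ge6$, put $\sigma=\sum_{j\ge2}c_j\le\rho$ and apply \cref{lem:balanced} with $t=5\rho$. By \cref{lem:tail}, $C_t\le2.2\sigma$ and $\rev(Z_1-t)\le2.2c_1$. Also $r_1\sigma\le(\rho+c_1)\sigma\le\rho(\sigma+c_1)$. Therefore
\[
G(-Z_1)\le5\rho+2.42(\sigma+c_1)\le\Big(5+2.42\cdot\frac{n}{n-1}\Big)\rho<8\rho.
\]
Letting $\rho\to\ben$ finishes the proof.
\end{proof}

\subsection{Tuning the Offsets}
\label{subsec:tuned}
For $L\ge\max_j r_j$, define
\[
\tau_j(L):=\inf_{y:\,\Pr[A_j\le y]>0}\Big(y+\frac{L}{\Pr[A_j\le y]}\Big),\qquad
K(L):=\max_i\sum_{j\ne i}\rev(A_j-\tau_j(L)).
\]
The number $\tau_j(L)$ is the largest $t$ with $\rev(t-A_j)\le L$. So $\tau_j(L)\ge\theta_j$, and by continuity $\rev(\tau_j(L)-A_j)=L$.

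Each $\tau_j$ is an infimum of increasing affine functions, so it is nondecreasing and right-continuous. Thus $K$ is nonincreasing and right-continuous, and $K(L)\le\sum_jr_j$. It follows that there is a least $L^*\ge\max_jr_j$ with $K(L^*)\le L^*$, and that $L^*\le\sum_jr_j$. The algorithm $\tuned$ uses the offsets $\tau_j(L^*)$.

\begin{proof}[Proof of \cref{thm:tuned}]
By \cref{lem:select}(i), $\reg(\tuned)\le1.28(L^*+K(L^*))\le2.56L^*$.

By \cref{lem:tradeoff,lem:budget}, every $r_j$ is at most $2\rho$. \cref{lem:tradeoff} with $L=2\rho$ gives $\rev(A_j-\tau_j(2\rho))\le2c_j$, so $K(2\rho)\le2\rho$ by \cref{lem:budget}. Hence $L^*\le2\rho$. Letting $\rho\to\ben$ gives $L^*\le2\cdot\ben$.
\end{proof}

The proof also estimates the optimal regret: $L^*/2\le\ben\le2.56L^*$. For finite supports given as sorted lists, $K(L)$ can be evaluated in linear time. Bisection finds an $L\le(1+\ep)L^*$ with $K(L)\le L$ in $O(\log(n/\ep))$ evaluations, and using this $L$ loses only a factor of $1+\ep$ in the guarantee.

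\section{Matroids}
\label{sec:matroid}
We now prove \cref{thm:matroid}. Shift the noises so that every $\theta_j=0$. We use two known facts about matroids.
\begin{itemize}
\item \emph{Exchange}~\cite{Brualdi}. For any bases $B$ and $B^*$, there is a bijection $\pi:B\setminus B^*\to B^*\setminus B$ such that $B-j+\pi(j)$ is a basis for every $j\in B\setminus B^*$.
\item \emph{Correlation gap}~\cite{CCPV,Yan}. Let $z$ be a convex combination of indicator vectors of independent sets. If a random set $R$ contains each $j$ independently with probability $z_j$, then $\E[\rank(R)]\ge(1-1/e)\sum_jz_j$.
\end{itemize}

\subsection{Lower Bounds on the Optimal Regret}
Many items must now be good at the same time. We therefore recast the idea of \cref{lem:exchange} as a distribution with both positive and negative values.

\begin{lemma}
\label{lem:prior}
Let $m\in\mathbb R$ and $\ell,h,\lambda>0$. Suppose that
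\[
0\le q\le\Pr[A\ge m+\ell],\qquad 0\le p\le\Pr[A\le m-h],\qquad \lambda(q/\ell+p/h)\le1.
\]
Then there is an integrable random variable $V$, independent of $a\sim A$, such that $\E[V^+]=\lambda q$, $\Pr[V>0]\le\lambda q/\ell$, and
\[
\E[V\cdot f(V+a)]\le(1-p)\cdot\E[V^+]\qquad\text{for every }f:\mathbb R\to[0,1].
\]
\end{lemma}
\begin{proof}
Choose $\alpha,\beta:\mathbb R\to[0,1]$, supported on $[m+\ell,\infty)$ and $(-\infty,m-h]$ respectively, with $\E[\alpha(a)]=q$ and $\E[\beta(a)]=p$. Let $a'$ be an independent copy of $a$. Reweight the law of $a'-m$ by $\lambda(\alpha(a')+\beta(a'))/|a'-m|$. The resulting measure has mass at most $1$. Put the remaining mass at $0$, and let this be the law of $V$. Integrability and the first two claims are immediate.

The variable $F:=f(a+a'-m)$ is symmetric in $a$ and $a'$, so
\[
\E[\beta(a')F]\ge\E[\alpha(a)\beta(a')F]=\E[\alpha(a')\beta(a)F].
\]
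Hence $\E[Vf(V+a)]=\lambda\E[(\alpha(a')-\beta(a'))F]\le\lambda\E[\alpha(a')(1-\beta(a))F]\le\lambda q(1-p)$.
\end{proof}

Call a matroid, together with noises on its elements, \emph{$\rho$-solvable} if some rule maps the observations to a set $S$ with $\max_{I\text{ independent}}v(I)-\E[v(S)]\le\rho$ for all $v$.

\begin{lemma}
\label{lem:solvable}
Consider a $\rho$-solvable matroid in which every $\theta_j=0$.
\begin{enumerate}
\item[(i)] Every independent set $I$ satisfies $\sum_{j\in I}r_j\le2\rho$.
\item[(ii)] Let $Y$ be a random independent set, and let each $X_j$ be a positive random variable that takes finitely many values and is independent of $a_j$. Suppose that $j\in Y$ implies $a_j\ge4r_j+X_j$. Then $\E\big[\sum_{j\in Y}X_j\big]\le5.25\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we run the rule on independent random values $V_j$, with fresh noises. Its expected value is then $\sum_j\E[V_jf_j(V_j+a_j)]$, where $f_j(s)$ is the probability that it includes $j$ when $s_j=s$.

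(i) For each $j\in I$ with $r_j>0$, take $h,\ell>0$ such that $q=\Pr[A_j\ge h]$ and $p=\Pr[A_j\le-\ell]$ are positive. Draw $V_j$ from \cref{lem:prior} with $m=h-\ell$ and $\lambda=1/(q/\ell+p/h)$. Give all other elements value $0$. The best independent set has value $\sum_jV_j^+$. So element $j$ contributes at least
\[
\lambda pq=\Big(\frac1{p\ell}+\frac1{qh}\Big)^{-1}
\]
to the regret. This can be made arbitrarily close to $r_j/2$.

(ii) Note that $\Pr[A_j\le4r_j]\ge3/4$. For each value $x$ that $X_j$ takes with positive probability,
\[
q_{j,x}:=\Pr[j\in Y\mid X_j=x]\le\Pr[A_j\ge4r_j+x]\le1/4.
\]
Independently for each $j$, draw $x$ from the law of $X_j$. Then draw $V_j$ from \cref{lem:prior} with
\[
m=4r_j+x/2,\qquad \ell=h=\lambda=x/2,\qquad p=3/4,\qquad q=q_{j,x}.
\]
Let $P=\E\big[\sum_{j\in Y}X_j\big]$. Then $\sum_j\E[V_j^+]=P/2$, and the rule earns at most $P/8$ in expectation.

Since $\Pr[V_j>0]\le\Pr[j\in Y]$ for every $j$, the correlation gap applies to the set $\{j:V_j>y\}$ for every $y\ge0$. Thus
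\[
\E\Big[\max_{I\text{ independent}}V(I)\Big]=\int_0^\infty\E\big[\rank\{j:V_j>y\}\big]\dd y\ge\Big(1-\frac1e\Big)\frac P2.
\]
So $\rho\ge(3/4-1/e)P/2$, which gives $P\le5.25\rho$.
\end{proof}

\subsection{Proof of \cref{thm:matroid}}
Let $M$ be the matroid. Fix $\rho>\ben$ and an algorithm $\alg$ with regret at most $\rho$. Fix values $v$, and let $B^*$ be a best basis for them.

We first obtain two $\rho$-solvable matroids. Let $M_1$ be the restriction of $M$ to $N\setminus B^*$. Given observations on $N\setminus B^*$, give the elements of $B^*$ value $0$, simulate their noises, and run $\alg$. Return the part of its output that lies outside $B^*$. The sets $B\setminus B^*$, over all bases $B$, are exactly the independent sets of $M_1$. So $M_1$ is $\rho$-solvable.

Negating the observations and complementing the output turns $\alg$ into an algorithm for the dual matroid with noises $-A_i$, and it has the same regret. The set $N\setminus B^*$ is a basis of the dual. By the same argument, the restriction $M_2$ of the dual to $B^*$, with noises $-A_i$, is $\rho$-solvable. Its independent sets are the sets $B^*\setminus B$. Negation preserves both $\theta_i=0$ and $r_i$.

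For every basis $B$, fix an exchange bijection $\pi_B:B\setminus B^*\to B^*\setminus B$. For each pair $(j,i)$ with $i=\pi_B(j)$, put
\[
x_j(B)=x_i(B):=\tfrac12(v_i-v_j-4r_i-4r_j).
\]
Now let $B$ be the random basis picked by $\off_\theta$, and define
\begin{align*}
Y_1&:=\{j\in B\setminus B^*:\ x_j(B)>0,\ a_j\ge4r_j+x_j(B)\},\\
Y_2&:=\{i\in B^*\setminus B:\ x_i(B)>0,\ -a_i\ge4r_i+x_i(B)\}.
\end{align*}
Since $B$ maximizes the observed value, each pair satisfies $a_j-a_i\ge v_i-v_j$. So if $x_j(B)>0$, then $j\in Y_1$ or $i\in Y_2$. Summing over the pairs gives
\begin{equation}
\label{eq:pairs}
v(B^*)-v(B)\le4\sum_{j\in B\setminus B^*}r_j+4\sum_{i\in B^*\setminus B}r_i+2\sum_{j\in Y_1}x_j(B)+2\sum_{i\in Y_2}x_i(B).
\end{equation}
The first two sums are each at most $2\rho$, by \cref{lem:solvable}(i) for $M_1$ and $M_2$.

For the third sum, let $B^j$ be the basis that $\off_\theta$ ranks highest among those containing $j$. It does not depend on $a_j$, and $B=B^j$ whenever $j\in B$. Put $X_j=x_j(B^j)$ when this is defined and positive, and $X_j=1$ otherwise. Then \cref{lem:solvable}(ii) for $M_1$ bounds the expectation of the third sum by $5.25\rho$. The fourth sum is handled in the same way in $M_2$, using the highest ranked basis that avoids $i$.

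Taking expectations in \eqref{eq:pairs}, the regret is at most $(8+8+10.5+10.5)\rho=37\rho$. \qed

\section{Lower Bound Examples}
\label{sec:lower}

\subsection{The Ratio Four}
In the following example, a rare and very negative noise pulls $\theta$ down. Many items then get a chance to overtake the best one.

\begin{proof}[Proof of \cref{thm:four}(ii)]
Fix $\delta\in(0,1)$. Let $A$ be $\min\{\xi,4\}$ with probability $1-\delta$, and $-(1-\delta)/\delta$ with probability $\delta$. Then $\rev(A)=\rev(-A)=1-\delta$. Any nonzero shift strictly increases one of these revenues, so $\theta(A)=0$. Take $m$ items with noise $A$ and $m$ noiseless items.

Give the noiseless items value $0$ and the noisy items value $-4+\delta$. With probability tending to $1$, some noise equals $4$, and then $\off_\theta$ picks a noisy item. So $\reg(\off_\theta)\ge4-\delta-o(1)$.

Now use offset $4$ for the noisy items and $0$ for the others. In the notation of \cref{sec:general}, every $Z_j\le0$. Since $J$ is independent of $Z_1$, the regret is at most
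\[
\E[d_J\cdot\one(-Z_1\ge d_J)]\le\rev(-Z_1)\le\rev(4-A)=\sup_{y<4}\,(4-y)\Pr[A\le y].
\]
For $y<1$, the last expression is at most $\delta(4+(1-\delta)/\delta)=1+3\delta$. For $1\le y<4$, it is at most $(4-y)(1-1/y)+3\delta\le1+3\delta$, because $y+4/y\ge4$. So $\ben\le1+3\delta$ for every $m$. Choosing $\delta$ small proves the claim.
\end{proof}

No example of this kind is worse.

\begin{proof}[Proof of \cref{thm:four}(i)]
Let $\ben_m$ be the optimal regret with $m$ copies. It is bounded in $m$, since the noises are bounded. Take any $\rho>\liminf_m\ben_m$, and let $A$ be on the list. Its cost at level $\rho$ does not depend on $m$. By \cref{lem:budget}, $(m-1)c(A)\le\rho$ for infinitely many $m$. So $c(A)=0$, and $r(A)\le\rho$ by \cref{lem:tradeoff}.

It follows that $\Pr[A-\theta(A)\le2\rho]\ge1/2$. For every $t>4\rho$ we therefore have
\[
\rev(\theta(A)+t-A)\ge(t-2\rho)/2>\rho.
\]
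\cref{lem:tradeoff} now gives $\rev(A-\theta(A)-t)=0$, and \cref{lem:balanced} gives $\reg(\off_\theta)\le t$. Hence $\reg(\off_\theta)\le4\liminf_m\ben_m$ for every number of copies.
\end{proof}

\subsection{Paths}
\begin{proof}[Proof of \cref{thm:paths}]
Join the source to the sink by a noiseless edge $e$, and also by a chain of $m>4$ links. Link $j$ consists of two parallel edges: a noiseless edge $f_j$, and an edge $g_j$ with noise $a_j\sim A:=\min\{\xi,\sqrt m\}$. The graph has $n=2m+1$ edges. We maximize value; negating everything gives the shortest path version.

We first show that $\ben\le4m$. In each link, prefer the edge with the higher observation. This loses at most $\rev(A)=1$ per link in expectation. It remains to decide between $e$ and the chain. The best value in the chain is $\sum_j(v(f_j)+u_j^+)$, where $u_j=v(g_j)-v(f_j)$, and we observe $\hat u_j=u_j+a_j$. For $a\sim A$, define
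\[
b(u):=\E[(u+a)^+]-u^+=\int_{(-u)^+}^\infty\Pr[A>y]\dd y.
\]
Estimate $u_j^+$ by $\hat u_j^+-b(\hat u_j)$. The bias is $b(u_j)-\E[b(u_j+a)]$, which is $0$ if $u_j\ge0$. If $u_j=-z<0$, then by the Cauchy--Schwarz inequality its absolute value is
\[
\int_0^z\Pr[A>y]\Pr[A\ge z-y]\dd y\le\int_0^\infty\min\{1,y^{-2}\}\dd y=2.
\]
Each estimate is a $1$-Lipschitz function of $a_j$, so its variance is at most $m/4$. The resulting estimate for the chain has expected absolute error at most $2m+m/2$. Comparing it with $v(e)$ gives a total regret of at most $4m$.

Now consider any offsets $t$, with regret $R$. Put $T_f=\sum_jt(f_j)$, $T_g=\sum_jt(g_j)$ and $\bar a=\E[A]=1+\frac12\ln m$. We use three value vectors of the form $v=t+w$, where $w$ is the same in all links.
\begin{itemize}
\item Let $(w(e),w(f_j),w(g_j))=(m(\bar a-1),0,0)$. By Chebyshev's inequality, the algorithm takes all the $g_j$ with probability at least $3/4$. So $t(e)+m(\bar a-1)-T_g\le\frac43R$.
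\item Let $(w(e),w(f_j),w(g_j))=(1,0,-\sqrt m)$. The algorithm takes $e$. So $T_f-t(e)-1\le R$.
\item Let $(w(e),w(f_j),w(g_j))=(0,2,0)$. The algorithm takes the chain, and uses each $f_j$ with probability $1/2$. So $T_g-T_f-2m\le2R$.
\end{itemize}
Adding the three inequalities gives $\frac{13}{3}R\ge m(\bar a-3)-1$. Hence $R=\Omega(m\log m)$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}
Using the noise as its own hard instance shows that offset algorithms are within a small factor of optimal for picking one item, and within a constant factor for every matroid. Several questions remain.
\begin{itemize}
\item What is the exact ratio of $\off_\theta$? We have placed it in $[4,8]$, and we do not know whether the limiting value $4$ of \cref{thm:four} can be exceeded.
\item What ratio do the best offsets achieve? It lies in $[2,5.12]$. Our bounds do not decide whether $\tuned$ has a better worst case than $\off_\theta$.
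\item Can a randomized polynomial-time algorithm achieve $(1+\ep)\cdot\ben$?
\item Is there an efficient constant-approximation for paths? By \cref{thm:paths}, it cannot be an offset algorithm.
\end{itemize}

\begin{thebibliography}{ADMPZ23}

\bibitem[ADMPZ23]{ADMPZ}
K.~Azizzadenesheli, T.~Dang, A.~Mehta, A.~Psomas, and Q.~Zhang.
Reward selection with noisy observations.
arXiv:2307.05953, 2023.

\bibitem[Bru69]{Brualdi}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society}, 1:161--167, 1969.

\bibitem[CCPV07]{CCPV}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a submodular set function subject to a matroid constraint.
In \emph{IPCO}, 2007.

\bibitem[HN17]{HN}
S.~Hart and N.~Nisan.
Approximate revenue maximization with multiple items.
\emph{Journal of Economic Theory}, 172:313--347, 2017.

\bibitem[MMW22]{MMW}
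M.~Mahdian, J.~Mao, and K.~Wang.
Regret minimization with noisy observations.
arXiv:2207.09435, 2022.

\bibitem[SC84]{SC}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{Annals of Probability}, 12:1213--1216, 1984.

\bibitem[Tet12]{Tetenov}
A.~Tetenov.
Statistical treatment choice based on asymmetric minimax regret criteria.
\emph{Journal of Econometrics}, 166:157--165, 2012.

\bibitem[Yan11]{Yan}
Q.~Yan.
Mechanism design via correlation gap.
In \emph{SODA}, 2011.

\end{thebibliography}

\end{document}
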